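\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Uniformly local stability of periodic Lugiato-Lefever waves under unbounded modulations}
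\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zumbrun has shown that diffusively spectrally stable periodic waves of the Lugiato-Lefever equation (LLE) are nonlinearly stable when the perturbation and the derivative of the initial phase modulation are small in $L^1\cap H^3$. We remove all localization from this result. It suffices that both be small in the Sj\"ostrand class $M_{\infty,1}$. The phase may be unbounded, and the wave number may have different limits at $\pm\infty$, or none. Consequently, stability in $L^\infty$ holds for bounded $C^r$ perturbations when $r>1$; we show that it fails when $r=1$. We also prove that the flow is Lipschitz uniformly in time, characterize the data for which the modulation decays, and, for families of standing waves, justify the Whitham equation for all time. The main tools are a spatially weighted forward-modulated damping estimate and an approximate maximum principle for the local wave number.
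\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In \cite{Z}, following the study of localized perturbations by Haragus, Johnson, Perkins, and de Rijk \cite{HJPR}, Zumbrun proved nonlinear stability of diffusively spectrally stable steady periodic solutions $\phi$ of the Lugiato-Lefever equation (LLE) for modulated data
\[
\psi_0=\phi(\cdot+h_0)+v_0,\qquad h_0',\ v_0\ \text{ small in } L^1\cap H^3 .
\]
The phase $h_0$ need not vanish at infinity. However, its total variation must be small, and $v_0$ must decay.

Alexopoulos \cite{A1} has since treated sums of co-periodic and localized perturbations, and proposed the modulation spaces $M^s_{\infty,1}$ as a setting for perturbations that are merely bounded. In \cite{A2} he carries this out in $M^3_{\infty,1}$ for plane waves of a generalized Gross-Pitaevskii equation, finding a regularity threshold between stability and dispersive blow-up. He predicts the same dichotomy for (LLE), and records that stability of its periodic waves against fully nonlocalized perturbations is unknown.

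More is known for reaction-diffusion systems. De Rijk \cite{R} proved stability under bounded perturbations. Alexopoulos and de Rijk \cite{AR} allow in addition any bounded $h_0$, provided $h_0'$ and $v_0$ are small in terms of $\|h_0\|_{L^\infty}$. Boundedness of $h_0$ excludes any change in the mean wave number, and stability under wave number offsets is left open there even in the parabolic case \cite[Remark 1.1]{AR}. These are all special cases of one question.

\medskip
{\it If on each period the initial state is close to some translate of $\phi$, the translate being allowed to depend on the period, does this remain true for all time?}
\medskip

We show that for (LLE) the answer is yes, with no assumption on $\phi$ beyond diffusive spectral stability. Write $M=M_{\infty,1}$. This space contains $H^r$ for $r>1/2$ and the bounded H\"older class $C^r$ for $r>1$. If $E_0=\|h_0'\|_M+\|v_0\|_M$ is small, then the solution is global and, for a suitable phase $\gamma$,
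\[
\sup_{t\ge0}\Big(\|\psi(t)-\phi(\cdot+\gamma(t))\|_{M}+\|\nabla_{x,t}\gamma(t)\|_{L^\infty}\Big)\le CE_0 .
\]
Moreover, each of these solutions is itself Lyapunov stable in $M$, without modulation (Theorem \ref{t:stab}). We complement this in three ways.

(i) The modulation decays if and only if $\sup_x|h_0(x+L)-h_0(x)|=o(L)$ as $L\to\infty$. For bounded $h_0$ it decays at rate $t^{-1/2}$, and the smallness required of $E_0$ does not depend on $\|h_0\|_{L^\infty}$ (Theorem \ref{t:decay}).

(ii) When the neighboring waves are standing, as in the asymptotic theorem of \cite{Z}, the nonlinear Whitham equation describes the solution for all time and all such data (Theorem \ref{t:asym}). This includes the diffusive mixing of waves of different wave numbers, known for the real Ginzburg-Landau equation; see \cite{GM} and its references.

(iii) Stability in $L^\infty$ holds for $C^r$ perturbations if $r>1$, and fails if $r=1$ (Theorem \ref{t:sharp}).

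We make no claim about decay in $L^p$ for $p<\infty$, or about the faster rates in \cite{HJPR,Z,A1} that come from localization of the data.

\section{Comparison of methods}\label{s:comp}

\subsection{Decay vs.\ maximum principle}
The iterations of \cite{JNRZ,HJPR,Z,R,AR} close because $k=\gamma_x$ decays. For our data it does not. Formally, the wave number $\kappa=1+k$ obeys the Whitham equation
\begin{equation}\label{whitham}
\kappa_t=\omega(\kappa)_x+(d(\kappa)\kappa_x)_x ,
\end{equation}
whose solutions stay near $1$ by the maximum principle. The true equation contains higher-order and nonlocal errors. These need not decay either, since \eqref{whitham} may have viscous shock solutions.

We test the equation against a solution $\sigma$ of the adjoint of the linearization of \eqref{whitham}, as in the nonlinear adjoint method of Evans \cite{E}. Then $\iint\sigma k_x^2$ is bounded independently of the time interval. The dissipation of Fisher information, classical for the heat equation \cite{McK}, shows that $\sigma$ varies slowly enough for this bound to survive shifts in space and time. Thus {\it errors quadratic in $k_x$ are harmless, even if they are nonlocal and persist forever.}

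\subsection{Global vs.\ weighted damping}
It remains to reduce (LLE) to such an equation. We use a band-limited phase, in the spirit of the mode filters of \cite{S,DSSS}, and modulate the wave number as well as the phase, as in \cite{DSSS,AR}. The phase is defined by a forced scalar equation; compare \cite{RW} for planar fronts. From \cite{Z} we take the idea of treating high frequencies in forward-modulated variables and low frequencies in inverse-modulated ones. We replace the energy estimate of \cite{Z} by a normal form, in norms whose spatial weight widens with frequency. This controls the remainder at each point by nearby values of $k_x^2$, with no loss of derivatives.

\section{Perturbation equations}\label{s:pert}

\subsection{Hypotheses and norms}
Equation (LLE) reads
\begin{equation}\label{lle}
\psi_t=-i\beta\psi_{xx}-(1+i\alpha)\psi+i|\psi|^2\psi+F,\qquad \alpha\in\R,\quad \beta\in\R\setminus\{0\},\quad F>0 .
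\end{equation}
Identifying $\CC$ with $\R^2$ and $i$ with the rotation $\cJ$, we write it as $\psi_t=-\beta\cJ\psi_{xx}+f(\psi)$, with $f$ a cubic polynomial. Let $\phi$ be a nonconstant steady periodic solution. It is real analytic, and after rescaling $x$ its minimal period is $2\pi$. Let $\cA=-\beta\cJ\partial_x^2+f'(\phi)$, with Bloch operators $\cA_\xi=e^{-i\xi x}\cA e^{i\xi x}$ on $L^2(\R/2\pi\Z;\CC^2)$, $|\xi|\le\frac12$. We assume throughout that $\phi$ is {\it diffusively spectrally stable}:
\begin{itemize}
\item[(D1)] the $L^2(\R)$ spectrum of $\cA$ lies in $\{\Re\lambda<0\}\cup\{0\}$;
\item[(D2)] for some $c>0$, the spectrum of $\cA_\xi$ lies in $\{\Re\lambda\le-c\xi^2\}$;
\item[(D3)] $0$ is an algebraically simple eigenvalue of $\cA_0$.
\end{itemize}
Such waves are constructed in \cite{DH,BR}. Let $\la u,v\ra$ be the mean of $u\cdot v$ over a period, and choose $\tilde\phi\in\ker\cA_0^*$ with $\la\tilde\phi,\phi'\ra=1$.

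Let $D=-i\partial_x$, $\la x\ra=(1+x^2)^{1/2}$, and $\|\cdot\|_\infty=\|\cdot\|_{L^\infty(\R)}$. Fix an even $\rho\in C_c^\infty(-1,1)$ with $\sum_{n\in\Z}\rho(\cdot-n)=1$, and put $\Box_n=\rho(D-n)$. The modulation space $M^s=M^s_{\infty,1}$ has norm $\sum_n\la n\ra^s\|\Box_nv\|_\infty$, and $M=M^0$. For $N\in\{0,6\}$ and a center $z\in\R$, set $\varpi_n(x)=\la(x-z)/\la n\ra\ra^{-N}$ and
\[
\|v\|_{X^s}=\sum_n\la n\ra^s\|\varpi_n\Box_nv\|_\infty,\qquad
\|v\|_{Y^j}=\sum_{l\le j}\|\varpi_0\partial_x^lv\|_\infty .
\]
For $N=0$ we have $X^s=M^s$. All estimates in these norms are for both values of $N$ and are uniform in $z$. The unweighted case of the following lemma is standard; see \cite{BGOR}.

\begin{lemma}\label{l:spaces}
For $s\ge0$ and integers $j\ge0$,
\begin{align*}
&\|v\|_{Y^j}\lesssim\|v\|_{X^j}\lesssim\|v\|_{Y^{j+8}},
&&\|uv\|_{X^s}\lesssim\|u\|_{M^{s+N}}\|v\|_{X^s},\\
&\|\mathsf a(D)v\|_{X^s}\lesssim\|\mathsf a\|_{C^8}\|v\|_{X^s},
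&&\|e^{it\partial_x^2}v\|_{X^s}\lesssim\la t\ra^{14}\|v\|_{X^s}.
\end{align*}
\end{lemma}

\begin{proof}
We have $\varpi_0\le\varpi_n\lesssim\la n-m\ra^N\varpi_m$ and $\varpi_n(x+y)\lesssim\la y/\la n\ra\ra^N\varpi_n(x)$. Hence convolution with a kernel of size $O(\la y\ra^{-8})$ is bounded for each weight $\varpi_n$, uniformly in $n$. This gives the multiplier bound, and also
\[
\|\varpi_0\Box_n\partial_x^lv\|_\infty\lesssim\la n\ra^l\|\varpi_n\Box_nv\|_\infty,\qquad
\|\varpi_n\Box_nv\|_\infty\lesssim\la n\ra^{N-j-8}\|v\|_{Y^{j+8}},
\]
which imply the embeddings. The product bound follows because $\Box_n(\Box_lu\,\Box_mv)=0$ unless $|n-l-m|\le3$. Finally, on the $n$th block, $e^{it\partial_x^2}$ is a unimodular constant times translation by $2nt$ times $e^{-it(D-n)^2}$. The last two factors cost $\la t\ra^N$ and $\la t\ra^8$.
\end{proof}

In particular, each $M^s$ is an algebra on which $e^{it\partial_x^2}$ is a strongly continuous group. So \eqref{lle} is locally well posed in $M$. Solutions are understood in the mild sense.

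\subsection{Neighboring waves}
By (D3) and the implicit function theorem, for $\kappa$ near $1$ there is a locally unique smooth family of $2\pi$-periodic profiles $\Phi(\cdot,\kappa)$ and frequencies $\omega(\kappa)$ with
\begin{equation}\label{profile}
\omega\Phi_\theta=-\beta\kappa^2\cJ\Phi_{\theta\theta}+f(\Phi),\qquad
\la\tilde\phi,\Phi-\phi\ra=0,\qquad \Phi(\cdot,1)=\phi,\quad\omega(1)=0 .
\end{equation}
If $\phi$ is even, then $\tilde\phi$ is odd and $(\Phi(-\theta,\kappa),-\omega)$ also solves \eqref{profile}, so that $\omega\equiv0$. We do not assume this.

For $|\kappa-1|\le\kappa_0$ and $|\xi|\le\xi_0$, with $\kappa_0,\xi_0\le\frac14$ small, the operator
\[
\cL(\kappa,\xi)=-\beta\cJ(\kappa\partial_\theta+i\xi)^2-\omega\partial_\theta+f'(\Phi)
\]
has a simple eigenvalue $\lambda(\kappa,\xi)$ near $0$, with eigenfunction $q(\theta,\kappa,\xi)$. Both are smooth and are conjugated by $\xi\mapsto-\xi$, and $(\lambda,q)=(0,\Phi_\theta)$ at $\xi=0$. Compare the $\xi$-derivative of $\cL q=\lambda q$ at $\xi=0$ with the $\kappa$-derivative of \eqref{profile}. This gives $\lambda_\xi=i\omega'$ and $q_\xi=i\Phi_\kappa+ic(\kappa)\Phi_\theta$ there, with $c(\kappa)$ real. After multiplying $q$ by $e^{-ic(\kappa)\xi}$, we therefore have
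\begin{equation}\label{bloch}
\lambda=i\omega'(\kappa)\xi-d(\kappa)\xi^2+(i\xi)^3\lambda_3(\kappa,\xi),\qquad
q=\Phi_\theta+i\xi\Phi_\kappa-\xi^2q_2(\theta,\kappa,\xi).
\end{equation}
By (D2), $d(1)>0$. Shrinking $\kappa_0$ and $\xi_0$, we may assume $d\ge d_0>0$ and $\Re\la\tilde\phi,q(\cdot,1,\xi)\ra\ge\frac12$. We extend $\lambda_3$ and $q_2$ to smooth symbols with compact support in $\xi$, keeping the conjugation symmetry. A symbol $\mathsf a$ acts by
\[
\mathsf a(\theta,\kappa,D)g(x)=\int\check{\mathsf a}(\theta(x),\kappa(x),y)\,g(x-y)\,dy,
\]
where $\check{\mathsf a}$ is the inverse Fourier transform in $\xi$.

\subsection{The modulated system}
Fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Put $\chi_r=\chi(\cdot/r)$ and $P_r=\chi_r(D)$. Let $0<\delta\le\xi_0/16$. This parameter is fixed in Proposition \ref{p:max}, and constants may depend on it unless we say otherwise.

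We call a function {\it band-limited} if its Fourier support lies in $[-8\delta,8\delta]$. A {\it phase} is a real band-limited function $\theta$ with $\|\theta_x-1\|_\infty<\kappa_0$, and we write
\[
\gamma=\theta-x,\qquad \kappa=\theta_x,\qquad k=\gamma_x=\kappa-1 .
\]
Derivatives of a band-limited function are convolutions of that function with Schwartz kernels. We use this without comment. With primes on functionals denoting variations in $\theta$, define
\begin{align*}
U[\theta]&=\Phi(\theta,\kappa)+q_2(\theta,\kappa,D)k_x,\\
\Omega[\theta]&=k_x+P_{4\delta}\big(\omega(\kappa)+(d(\kappa)-1)k_x+\lambda_3(\kappa,D)k_{xx}\big),\\
S[\theta]&=-\beta\cJ\partial_x^2U[\theta]+f(U[\theta])-U'[\theta]\,\Omega[\theta].
\end{align*}
By substitution, $\psi=U[\theta]+v$ solves \eqref{lle} whenever
\begin{align}
\theta_t&=\Omega[\theta]+R,\qquad R:=P_\delta\big(\tilde\phi(\theta)\cdot v\big),\label{theq}\\
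v_t&=-\beta\cJ v_{xx}+f(U+v)-f(U)-U'[\theta]R+S[\theta].\label{veq}
\end{align}
The term $R$ transfers the neutral part of $v$ to the phase.

We call data $(\theta(0),v(0))$ {\it admissible} if $\theta(0)$ is a phase with Fourier support in $[-2\delta,2\delta]$ and $v(0)\in M$. Regard $\theta-\theta(0)$ as an element of the Banach space of bounded band-limited functions, and $v$ as an element of $M$. Then \eqref{theq}--\eqref{veq} is a semilinear system with smooth nonlinearity. It has a unique local solution, which continues as long as $\|k\|_\infty$ and $\|v\|_M$ stay small. The solution depends smoothly on $v(0)$ and on bounded changes of $\theta(0)$.

\subsection{Quadratic residuals}
For scalar or vector-valued $G$, let
\[
Q[G](x)=\int\la x-y\ra^{-6}|G_x(y)|^2\,dy .
\]
Then $Q[G](y)\lesssim\la x-y\ra^6Q[G](x)$, and $|\partial_x^jG|^2\lesssim Q[G]$ for $j\ge1$ if $G$ is band-limited. Put
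\[
H=1-P_{2\delta},\qquad m(\kappa,\xi)=-\xi^2+\chi_{4\delta}(\xi)\big(\lambda(\kappa,\xi)+\xi^2\big),\qquad
q_*=\chi_{8\delta}\,(\lambda-m)\,q .
\]
Note that $\Re m(1,\xi)\le-c\xi^2$, and that the symbol of $H$ equals $1$ on the support of $\lambda-m$. Define $S_1$ and $S_2$ by
\begin{equation}\label{split}
S[\theta]=q_*(\theta,\kappa,D)H\theta+S_1[\theta],\qquad
H\Omega[\theta]=m(\kappa,D)H\theta+S_2[\theta].
\end{equation}

\begin{lemma}\label{l:quad}
Let $\theta$ be a phase, let $g$ be band-limited with $\|g\|_\infty\le1$, and put $G=(k,g)$. Then, pointwise, for $l=1,2$ and each $j\ge0$,
\[
|\partial_x^jS_l[\theta]|+|\partial_x^j(S_l'[\theta]g)|+|\Omega'[\theta]G-m(\kappa,D)G|\lesssim Q[G].
\]
\end{lemma}

\begin{proof}
First let $\theta_0$ be an affine phase. Then $U[\theta_0]=\Phi$, $\Omega[\theta_0]=\omega$, and $H\theta_0=0$, so $S_l[\theta_0]=0$ by \eqref{profile}. For $|\xi|\le8\delta$, \eqref{bloch} gives
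\[
U'[\theta_0]e^{i\xi x}=qe^{i\xi x},\qquad U''[\theta_0](1,e^{i\xi x})=q_\theta e^{i\xi x},\qquad
\Omega'[\theta_0]e^{i\xi x}=me^{i\xi x}.
\]
Therefore
\[
S'[\theta_0]e^{i\xi x}=\big((\cL+\omega\partial_\theta)q-\omega q_\theta-mq\big)e^{i\xi x}=(\lambda-m)qe^{i\xi x}.
\]
It follows that $S_1'[\theta_0]$ and $S_2'[\theta_0]$ vanish on band-limited functions of polynomial growth.

Now fix $x$ and put $|u|_x=\sup_y\la x-y\ra^{-5}|u(y)|$. Let $\cF$ be $\Omega$ or $\partial_x^jS_l$. It is built from smooth functions of $(\theta,\kappa)$, periodic in $\theta$, by finitely many sums, products, derivatives, and integrations against rapidly decaying kernels. (Note that $H\theta$ is the convolution of $k$ with a Schwartz function.) The chain rule thus gives, uniformly over phases, for band-limited $u_i$ and $1\le n\le3$,
\begin{equation}\label{tame}
|\cF^{(n)}[\theta](u_1,\dots,u_n)(x)|\lesssim|u_1|_x\cdots|u_n|_x .
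\end{equation}
Let $\theta_0$ be the tangent line to $\theta$ at $x$. The segment from $\theta_0$ to $\theta$ consists of phases. Since $|G_x(y)|\lesssim\la x-y\ra^3Q[G](x)^{1/2}$, we have
\[
|\theta-\theta_0|_x+|G-G(x)|_x\lesssim Q[G](x)^{1/2}.
\]

Take $\cF=\partial_x^jS_l$. Taylor's formula along the segment and \eqref{tame} bound both $\cF[\theta](x)$ and $\cF'[\theta](g-g(x))(x)$ by $CQ[G](x)$. Since $\theta_0+c$ is affine for every constant $c$, we also have $\cF''[\theta_0](1,\cdot)=0$. Hence the same bound holds for $\cF'[\theta]1(x)$, and so for $\cF'[\theta]g(x)$.

Finally, $\Omega'[\theta]$ annihilates constants. So the last expression in the statement equals, at $x$, the value of $(\Omega'[\theta]-\Omega'[\theta_0])(G-G(x))$, and \eqref{tame} applies again.
\end{proof}

\section{Linear damping estimate}\label{s:lin}

The principal part of \eqref{veq} is the operator
\[
\cB_\theta v=-\beta\cJ v_{xx}+f'(\phi(\theta))v-q(\theta,1,D)P_\delta\big(\tilde\phi(\theta)\cdot v\big).
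\]
As $\gamma$ is unbounded, it is not close to any one periodic operator. Nevertheless, it is exponentially stable.

\begin{proposition}\label{p:lin}
There are $C,\eta>0$ such that the following holds for small $\eps$. Let $\theta(t)$, $0\le t\le T$, be phases with $\theta_t\in C([0,T];L^\infty)$ and $\|k\|_\infty+\|\theta_t\|_\infty\le\eps$. Then, for $0\le s\le11$, solutions in $M^s$ of $v_t=\cB_\theta v$ satisfy
\[
\|v(t)\|_{X^s}\le Ce^{-\eta(t-\tau)}\|v(\tau)\|_{X^s},\qquad 0\le\tau\le t\le T .
\]
\end{proposition}

The proof occupies the rest of this section. We may take $\tau=0$. Here and in Section \ref{s:nonlin}, $\eta>0$ may decrease from line to line.

\subsection{High frequencies}\label{s:high}
In this subsection we regard $v$ as a complex scalar. Let $\mu$ be the mean of $|\phi|^2$. The first two terms of $\cB_\theta$ equal $\cA_\infty+V$, where
\[
\cA_\infty=-i\beta\partial_x^2-1+i(2\mu-\alpha),\qquad
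Vv=2i(|\phi(\theta)|^2-\mu)v+i\phi(\theta)^2\bar v .
\]
For $L\ge1$, let $\Lambda=(1-P_L)\partial_x^{-1}$, which has norm $O(1/L)$ on $X^s$ by Lemma \ref{l:spaces}. Choose periodic $b_1,b_2$ with $b_1'=(\mu-|\phi|^2)/\beta$ and $b_2=-\phi^2/(2\beta)$. Set
\begin{align*}
Zv&=b_1(\theta)\Lambda v+b_2(\theta)\Lambda^2\bar v,\\
V_Lv&=2i(|\phi(\theta)|^2-\mu)(1-P_L)v+i\phi(\theta)^2(1-P_L)^2\bar v .
\end{align*}
The Leibniz rule gives
\begin{equation}\label{comm}
[\cA_\infty,Z]v=V_Lv+2ik(|\phi(\theta)|^2-\mu)(1-P_L)v+Z_1v .
\end{equation}
Here $Z_1v$ is a combination of $\Lambda v$, $(1-P_L)\Lambda\bar v$ and $\Lambda^2\bar v$, whose coefficients are independent of $L$ and bounded with all derivatives.

Let $\cB^0_\theta=\cA_\infty+V_L$. If $v_t=\cB_\theta^0v$, then $\tilde v=(1+Z)v$ solves
\begin{equation}\label{nf}
\tilde v_t=\cA_\infty\tilde v+\big(V_L-[\cA_\infty,Z]+ZV_L+Z_t\big)v .
\end{equation}
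On $X^s$, the operator in parentheses has norm $O(\eps+1/L)$, and $Z$ has norm $O(1/L)$. By Lemma \ref{l:spaces}, $e^{t\cA_\infty}$ has norm $O(e^{-3t/4})$. Fix $L$ large. For $\eps$ small, Gronwall's inequality gives
\begin{equation}\label{hf}
\|v(t)\|_{X^s}\lesssim e^{-(t-\tau)/2}\|v(\tau)\|_{X^s}\quad\text{if } v_t=\cB^0_\theta v,\qquad 0\le s\le11 .
\end{equation}
The same argument applies in $H^s$. The difference $\cW=\cB_\theta-\cB_\theta^0$ has a smooth kernel that decays rapidly off the diagonal. It is therefore bounded from $Y^0$ to $X^{11}$ and from $L^2$ to $H^{11}$.

\subsection{The unmodulated operator}
Let $\cB$ and $\cB^0$ be the operators above for $\theta=x$, complexified as operators on $\R^2$-valued functions. We claim that
\begin{equation}\label{lossy}
\|e^{t\cB}u\|_{Y^0}\lesssim e^{-\eta t}\|u\|_{Y^9}.
\end{equation}

The Bloch operators of $\cB$ are $\cB_\xi=\cA_\xi-\chi_\delta(\xi)\,q(\cdot,1,\xi)\la\tilde\phi,\cdot\,\ra$. They have compact resolvent and no spectrum in $\{\Re\zeta\ge0\}$. Where $\chi_\delta(\xi)=0$, this follows from (D2). Elsewhere, $q$ is an eigenfunction of $\cB_\xi$ with eigenvalue $\lambda-\chi_\delta\la\tilde\phi,q\ra$, which has negative real part. On the quotient by $\CC q$, the operator $\cB_\xi$ agrees with $\cA_\xi$, whose remaining eigenvalues have negative real part by (D1)--(D3).

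By continuity in $\xi$, the resolvent $(\zeta-\cB)^{-1}$ is thus bounded on $L^2(\R)$, locally uniformly in $\Re\zeta\ge0$. For large $|\zeta|$ in this half-plane, \eqref{hf} in $L^2$ gives
\[
(\zeta-\cB^0)^{-1}\cW=\zeta^{-1}\big(\cW+(\zeta-\cB^0)^{-1}\cB^0\cW\big)=O(|\zeta|^{-1}),
\]
so $(\zeta-\cB)^{-1}$ is uniformly bounded by a Neumann series. A strongly continuous semigroup on a Hilbert space whose resolvent is bounded on $\Re\zeta\ge0$ decays exponentially \cite{P}. So $e^{t\cB}$ decays exponentially on $L^2$. It also does so on $H^j$, $j\le9$, since $e^{t\cB}=e^{t\cB^0}+\int_0^te^{(t-\tau)\cB^0}\cW e^{\tau\cB}d\tau$.

Let $u_n=\rho(\cdot-n)u$. The iterated commutators of $\cB$ with $x$ have order at most one. Duhamel's formula and induction on $l\le8$ therefore give
\[
\|(x-n)^le^{t\cB}u_n\|_{H^{9-l}}\lesssim\la t\ra^le^{-\eta t}\|u_n\|_{H^9}.
\]
Hence $|e^{t\cB}u_n(x)|\lesssim e^{-\eta t}\la x-n\ra^{-8}\la n-z\ra^N\|u\|_{Y^9}$. Summing over $n$ defines $e^{t\cB}u$ and proves \eqref{lossy}. Duhamel's formula remains valid for solutions bounded in $C^{11}$, as one sees by multiplying them by $\chi(x/r)$ and letting $r\to\infty$.

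\subsection{Inverse modulation}
Let $v_t=\cB_\theta v$. Write $v=v_1+v_2$, where $\partial_tv_1=\cB^0_\theta v_1$ and $v_1(0)=v(0)$. Then $v_1$ obeys \eqref{hf}, $v_2(0)=0$, and
\[
\partial_tv_2=\cB^0_\theta v_2+\cW v=\cB_\theta v_2+\cW v_1 .
\]
The first form of this equation gives
\begin{equation}\label{v2high}
\|v_2(t)\|_{X^{11}}\lesssim\int_0^te^{-(t-\tau)/2}\big(\|v_1\|_{Y^0}+\|v_2\|_{Y^0}\big)\,d\tau .
\end{equation}

In the second form, substitute $v_2(x,t)=u(y,t)$ with $y=\theta(x,t)$, and let $x(y)$ be the inverse map. We have $\partial_tv_2=u_t+\theta_tu_y$ and $\partial_x^2v_2=\kappa^2u_{yy}+k_xu_y$. Let $K(y,\cdot)$ be the inverse Fourier transform of $q(y,1,\cdot)\chi_\delta$. The nonlocal term then acts on $\tilde\phi\cdot u$ with kernel
\[
K\big(y,x(y)-x(y')\big)\,x_y(y')=K(y,y-y')+O\big(\eps\la y-y'\ra^{-8}\big),
\]
and the $y$-derivatives of the error satisfy the same bound. Thus $u_t=\cB u+\cG$, where
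\[
\sum_{l\le9}|\partial_y^l\cG(y,\tau)|\lesssim\la y-\theta(z,\tau)\ra^N\big(\eps\|v_2\|_{X^{11}}+\|v_1\|_{Y^0}\big)(\tau).
\]
Apply \eqref{lossy} with center $\theta(z,t)$. Moving the center from $\theta(z,\tau)$ to $\theta(z,t)$ costs a factor $C\la t-\tau\ra^N$, which the exponential absorbs. So
\begin{equation}\label{v2low}
\|v_2(t)\|_{Y^0}\lesssim\int_0^te^{-\eta(t-\tau)}\big(\eps\|v_2\|_{X^{11}}+\|v_1\|_{Y^0}\big)\,d\tau .
\end{equation}
For $\eps$ small, \eqref{hf}, \eqref{v2high} and \eqref{v2low} give $\|v_2(t)\|_{X^{11}}\lesssim e^{-\eta t}\|v(0)\|_{X^0}$. This proves Proposition \ref{p:lin}. \qed

\section{Nonlinear damping estimate}\label{s:nonlin}

We estimate a solution $(\theta,v)$ of \eqref{theq}--\eqref{veq} with admissible data together with a {\it variation} $(g,\dot v)$. By this we mean the derivative of the solution with respect to its data in a direction $(g(0),\dot v(0))\in L^\infty\times M$, where $g(0)$ has Fourier support in $[-2\delta,2\delta]$. The zero variation is allowed. Put
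\[
G=(k,g),\qquad b=\|v(0)\|_M+\|\dot v(0)\|_M .
\]

\begin{proposition}\label{p:damp}
There are $C_1,\eta>0$ such that, if $\eps$ is small and $\|G\|_\infty,\|v\|_M\le\eps$ on $[0,T]$, then on this interval
\begin{equation}\label{slave}
\|v(t)\|_M+\|\dot v(t)\|_M\le C_1\Big(be^{-\eta t}+\int_0^te^{-\eta(t-\tau)}\|G_x(\tau)\|_\infty^2\,d\tau\Big).
\end{equation}
Moreover,
\begin{equation}\label{red}
G_t=\omega'(\kappa)G_x+(d(\kappa)G_x)_x+\Gamma_{xx}+\cE,\qquad\Gamma:=\lambda_3(\kappa,D)G_x,
\end{equation}
where
\begin{equation}\label{err}
|\cE(x,t)|\le C_1\Big(be^{-\eta t}+Q[G](x,t)+\int_0^te^{-\eta(t-\tau)}Q[G](x,\tau)\,d\tau\Big).
\end{equation}
\end{proposition}

\begin{proof}
Since $\omega(1)=0$, \eqref{theq} gives $\theta_t=O(\eps)$, so Proposition \ref{p:lin} applies. Let $\cQ(t)=Q[G](z,t)$ if $N=6$, and $\cQ(t)=\|G_x(t)\|_\infty^2$ if $N=0$. Let $\bar\cQ(t)=\int_0^te^{-\eta(t-\tau)}\cQ(\tau)\,d\tau$. By Lemma \ref{l:quad}, $S_l$ and $S_l'g$ are $O(\cQ)$ in every $Y^j$.

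{\it Step 1: high frequencies of the phase.} Since $HR=0$, the functions $w=H\theta$ and $\dot w=Hg$ satisfy
\[
w_t=m(\kappa,D)w+S_2,\qquad
\dot w_t=m(\kappa,D)\dot w+g_x\,m_\kappa(\kappa,D)w+S_2'g,
\]
with zero data. Their Fourier support lies in $2\delta\le|\xi|\le8\delta$. On such functions $e^{tm(1,D)}$ agrees with $e^{tm(1,D)}(P_{8\delta}-P_\delta)$, whose kernel is $O(e^{-\eta t}\la y\ra^{-8})$. Also, $m(\kappa,D)-m(1,D)$ has norm $O(\eps)$ on $Y^0$. Gronwall's inequality, followed by \eqref{split}, gives for each $j$
\begin{equation}\label{wS}
\|w\|_{Y^j}+\|\dot w\|_{Y^j}\lesssim\bar\cQ,\qquad
\|S\|_{X^6}+\|S'g\|_{X^6}\lesssim\cQ+\bar\cQ .
\end{equation}

{\it Step 2: the remainder.} Write \eqref{veq} as $v_t=\cB_\theta v+\cN(v)+S$, where
\[
\cN(v)=f(U+v)-f(U)-f'(\phi(\theta))v-\big(U'[\theta]-q(\theta,1,D)\big)P_\delta\big(\tilde\phi(\theta)\cdot v\big).
\]
The linear part of $\cN$ has norm $O(\eps)$ on $X^s$. The rest consists of pointwise quadratic and cubic terms whose coefficients are bounded with all derivatives.

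Keeping $\theta$ fixed, let $v^\sharp$ solve the same equation with zero data. By Proposition \ref{p:lin} and \eqref{wS} in the algebra $M^6$, it exists on $[0,T]$ with $\|v^\sharp\|_{M^6}\lesssim\eps^2$. Lemma \ref{l:spaces} then gives
\[
\|\cN(v^\sharp)\|_{X^0}\lesssim\eps\|v^\sharp\|_{X^0},\qquad
\|\cN(v)-\cN(v^\sharp)\|_M\lesssim\eps\|v-v^\sharp\|_M .
\]
Using Proposition \ref{p:lin} again, we obtain
\begin{equation}\label{vs}
\|v^\sharp\|_{X^0}\lesssim\bar\cQ,\qquad\|v-v^\sharp\|_M\lesssim be^{-\eta t}.
\end{equation}

The variation satisfies $\dot v_t=\cB_\theta\dot v+\partial_v\cN(v)\dot v+\cT(v)+S'g$, where
\[
\cT(v)=\big(f'(U+v)-f'(U)\big)U'g-U''\big(g,P_\delta(\tilde\phi(\theta)\cdot v)\big)-U'P_\delta\big(g\,\tilde\phi'(\theta)\cdot v\big).
\]
Let $\dot v^\sharp$ solve this equation with $v^\sharp$ in place of $v$ and with zero data. On $X^0$, the operator $\partial_v\cN(v^\sharp)$ has norm $O(\eps)$, and $\|\cT(v^\sharp)\|_{X^0}\lesssim\|v^\sharp\|_{X^0}$. This gives the first of the bounds
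\begin{equation}\label{dvs}
\|\dot v^\sharp\|_{X^0}\lesssim\bar\cQ,\qquad\|\dot v-\dot v^\sharp\|_M\lesssim be^{-\eta t}.
\end{equation}
In particular $\|\dot v^\sharp\|_M\lesssim\eps^2$. So $(\partial_t-\cB_\theta)(\dot v-\dot v^\sharp)$ is bounded in $M$ by $C\eps\|\dot v-\dot v^\sharp\|_M+C\|v-v^\sharp\|_M$, and the second bound follows. Taking $N=0$ in \eqref{vs} and \eqref{dvs} proves \eqref{slave}.

{\it Step 3: the reduced equation.} Differentiating \eqref{theq} gives $G_t=\Omega'[\theta]G+(R_x,\dot R)$, where $\dot R$ is the variation of $R$. Take $N=6$ and $z=x$. By \eqref{vs} and \eqref{dvs}, $(R_x,\dot R)$ satisfies a bound of the form \eqref{err}. By Lemma \ref{l:quad} and \eqref{wS}, so do $\Omega'[\theta]G-m(\kappa,D)G$ and
\[
(m-\lambda)(\kappa,D)G=(m-\lambda)(\kappa,D)(w_x,\dot w).
\]
There remains $\lambda(\kappa,D)G=\omega'(\kappa)G_x+d(\kappa)G_{xx}+\lambda_3(\kappa,D)G_{xxx}$. This differs from the first three terms of \eqref{red} by terms in which a derivative falls on $\kappa$, and those are $O(Q[G])$.
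\end{proof}

\section{Approximate maximum principle}\label{s:max}

The following result uses only \eqref{red}--\eqref{err}. Since $C_1$ and $\eta$ depend on $\delta$, it is important that $\delta$ is chosen first.

\begin{proposition}\label{p:max}
There is $\delta>0$ such that for all $C_1,\eta>0$ there is $c_1>0$ with the following property. Let $G=(k,g)\in C^1([0,T];L^\infty)$ be band-limited and satisfy \eqref{red}--\eqref{err} with $\kappa=1+k$. Suppose that
\[
\sup_{[0,T]}\|G\|_\infty\le\eps\le c_1,\qquad b\le c_1\eps .
\]
Then for each $x_0$ there are positive probability densities $\sigma(\cdot,t)$ such that
\begin{equation}\label{rep}
\Big|G(x_0,T)-\int\sigma(x,t)G(x,t)\,dx\Big|\le\frac\eps8,\qquad0\le t\le T .
\end{equation}
Their Fisher information $I(t)=\int\sigma_x^2/\sigma\,dx$ satisfies
\begin{equation}\label{minI}
\min_{[0,T]}I\lesssim T^{-1}+\eps T^{-1/2}.
\end{equation}
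All constants are independent of $T$.
\end{proposition}

\begin{proof}
In this proof, $C_0$ and $c_0$ denote positive constants independent of $\delta$, $C_1$ and $\eta$, while $C$ may depend on these. We take $c_1\le\delta$. By Bernstein's inequality, $\|G_x\|_\infty\le C_0\delta\eps$. With $a=\omega'(\kappa)$ and $d=d(\kappa)$, solve backward in time
\begin{equation}\label{adj}
-\sigma_t=(d\sigma_x)_x-(a\sigma)_x,\qquad
\sigma(x,T)=\pi^{-1}\sqrt\delta\,\operatorname{sech}\big(\sqrt\delta(x-x_0)\big).
\end{equation}
Put $p=\sigma_x/\sigma$. The ratio $\sigma/\sigma(\cdot,T)$ solves a uniformly parabolic equation with data $1$, whose coefficients are bounded with all $x$-derivatives. On $[0,T]$ it is therefore bounded above and away from zero, with bounded derivatives. So $\sigma$ decays exponentially in $x$, and $p$ and its derivatives are bounded. This justifies the integrations by parts below. We have $\int\sigma\,dx=1$ and
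\begin{equation}\label{term}
I(T)\le\delta,\qquad\Big|G(x_0,T)-\int\sigma(x,T)G(x,T)\,dx\Big|\le C_0\sqrt\delta\,\eps .
\end{equation}
Let $\|\cdot\|_\sigma$ be the norm of $L^2(\R\times[0,T];\sigma\,dx\,dt)$, and set
\[
\Theta=\|G_x\|_\sigma^2+\eps^2,\qquad\Xi=p_x^2+p^4+k_x^2,\qquad J=\iint\sigma\,\Xi\,dx\,dt .
\]

{\it Step 1: Fisher information.} We have $I'=-\int\sigma_t(2p_x+p^2)$ and
\begin{equation}\label{sigt}
-\sigma_t=\sigma\big(d(p_x+p^2)+(d_x-a)p-a_x\big).
\end{equation}
Using $\sigma(3p^2p_x+p^4)=(\sigma p^3)_x$ and $\sigma(2pp_x+p^3)=(\sigma p^2)_x$, we find
\[
-I'=-2\int d\sigma p_x^2-2\int d_x\sigma pp_x+2\int a_x\sigma p_x .
\]
The first of these two identities also gives $\int\sigma p^4=-3\int\sigma p^2p_x$, hence $\int\sigma p^4\le9\int\sigma p_x^2$. Since $|a_x|+|d_x|\le C_0|k_x|\le C_0$, Young's inequality yields
\begin{equation}\label{fisher}
-I'+c_0\int\sigma(p_x^2+p^4)\le C_0\int\sigma k_x^2 .
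\end{equation}
Integrating in time, and using $\eps^2\le\Theta$ and $\eps\le\delta$, we get
\begin{equation}\label{J}
J\le C_0(\delta+\Theta),\qquad\eps^2J\le C_0\delta\,\Theta .
\end{equation}

{\it Step 2: shifts.} Let $y\in\R$, $0\le\tau\le T$, and $\ell=1+|y|+\tau$. By \eqref{sigt} and Young's inequality,
\[
|\sigma_x|+|\sigma_t|\le C_0\sigma\big(\Xi^{1/4}+\Xi^{1/2}\big)\le\ell^{-1}\sigma+C_0\ell^3\sigma\Xi .
\]
Gronwall's inequality along a segment gives
\[
\sigma(x+y,t+\tau)\le3\sigma(x,t)+C_0\ell^4\int_0^1(\sigma\Xi)(x+sy,t+s\tau)\,ds .
\]
Multiply by $|G_x(x,t)|^2$ and integrate, using $|G_x|\le C_0\delta\eps$ in the last term. We obtain
\begin{equation}\label{shift}
\int_0^{T-\tau}\!\!\int\sigma(x+y,t+\tau)\,|G_x(x,t)|^2\,dx\,dt\le3\Theta+C_0\ell^4\delta^2\eps^2J .
\end{equation}
By Cauchy-Schwarz,
\[
|\Gamma|^2\le C_0Q[G],\qquad
|G_{xx}(x)|^2\le C_0\delta^3\int\la\delta y\ra^{-6}|G_x(x-y)|^2\,dy .
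\]
The weights here and in \eqref{err} have finite fourth moments. So \eqref{shift} and \eqref{J} imply
\begin{equation}\label{three}
\begin{gathered}
\|\Gamma\|_\sigma^2\le C_0\Theta,\qquad
\|G_{xx}\|_\sigma^2\le C_0(\delta^2\Theta+\eps^2J)\le C_0\delta\,\Theta,\\
\iint\sigma|\cE|\le C(\Theta+b).
\end{gathered}
\end{equation}

{\it Step 3: energy.} From \eqref{red} and \eqref{adj},
\[
\frac12\frac{d}{dt}\int\sigma|G|^2+\int\sigma d\,|G_x|^2=\int(\sigma G)_{xx}\cdot\Gamma+\int\sigma G\cdot\cE .
\]
Here $(\sigma G)_{xx}=\sigma\big((p_x+p^2)G+2pG_x+G_{xx}\big)$. By \eqref{J},
\[
\|(p_x+p^2)G\|_\sigma^2\le2\eps^2J\le C_0\delta\,\Theta,\qquad
\|pG_x\|_\sigma^2\le C_0\delta\eps\,J^{1/2}\Theta^{1/2}\le C_0\delta\,\Theta .
\]
Integrating in time and using \eqref{three}, we find
\[
\Theta\le C_0\eps^2+C_0\sqrt\delta\,\Theta+C\eps(\Theta+b).
\]
If $\delta$ and then $c_1$ are small, this gives $\Theta\le C_0\eps^2$, and hence $J\le C_0\delta$.

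{\it Step 4: conclusion.} Again by \eqref{red} and \eqref{adj},
\[
\frac{d}{dt}\int\sigma G=\int\sigma(p_x+p^2)\Gamma+\int\sigma\cE .
\]
So the total variation of $\int\sigma G$ on $[0,T]$ is at most
\[
C_0J^{1/2}\Theta^{1/2}+C(\Theta+b)\le(C_0\sqrt\delta+Cc_1)\,\eps .
\]
Together with \eqref{term}, this proves \eqref{rep} if $\delta$ and then $c_1$ are small enough.

For \eqref{minI}, note that $I^2\le\int\sigma p^4$. Multiply \eqref{fisher} by $\zeta^2$, where $\zeta=\sin(\pi t/T)$, and integrate by parts. This gives $\int\zeta^2I^2\,dt\le C_0\int(\zeta')^2\,dt+C_0\Theta\le C_0(T^{-1}+\eps^2)$, and \eqref{minI} follows.
\end{proof}

\section{Main results}\label{s:main}

We now fix $\delta$ as in Proposition \ref{p:max} and combine the last two sections.

\begin{proposition}\label{p:global}
There is $\eps_1>0$ such that admissible data with $\|k(0)\|_\infty+\|v(0)\|_M\le\eps_1$ give a global solution of \eqref{theq}--\eqref{veq}, and
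\[
\|k(t)\|_\infty+\|v(t)\|_M\lesssim\|k(0)\|_\infty+\|v(0)\|_M,\qquad t\ge0 .
\]
Any two such solutions satisfy, for all $t\ge0$,
\begin{equation}\label{lip}
\|(\theta-\hat\theta)(t)\|_\infty+\|(v-\hat v)(t)\|_M\lesssim\|(\theta-\hat\theta)(0)\|_\infty+\|(v-\hat v)(0)\|_M .
\end{equation}
\end{proposition}

\begin{proof}
Consider a solution and a variation for which $E=\|G(0)\|_\infty+b$ is small. If $E=0$, the solution is steady. Otherwise put $\eps=C_2E$, with $C_2\ge1/c_1$ a large constant. Suppose that $\|G\|_\infty,\|v\|_M\le\eps$ on $[0,T]$. Then \eqref{rep} with $t=0$, and \eqref{slave}, give
\[
\|G(T)\|_\infty\le E+\eps/8\le\eps/2,\qquad
\|v(T)\|_M+\|\dot v(T)\|_M\le C(E+\eps^2)\le\eps/2 .
\]
By continuity, the solution is global and these bounds hold for all $T$.

The zero variation gives the first claim. A nonzero variation may be rescaled to have initial size $\eps_1$, so by linearity $\|g(t)\|_\infty+\|\dot v(t)\|_M\lesssim\|g(0)\|_\infty+\|\dot v(0)\|_M$. The set of data in the statement is convex, and integration along a segment gives \eqref{lip}.
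\end{proof}

\subsection{Stability and decay}

\begin{theorem}[Stability]\label{t:stab}
Let $\phi$ satisfy (D1)--(D3). There are $\eps_0,C>0$ such that the following holds. Let $h_0:\R\to\R$, not necessarily bounded, and $\psi_0$ satisfy
\[
E_0:=\|\psi_0-\phi(\cdot+h_0)\|_M+\|h_0'\|_M\le\eps_0 .
\]
Then \eqref{lle} has a unique solution $\psi\in C([0,\infty);M)$ with $\psi(0)=\psi_0$. There is a function $\gamma(x,t)$, smooth in $x$, with $\|\gamma(0)-h_0\|_\infty\le CE_0$ and
\begin{equation}\label{main}
E(t):=\|\psi(t)-\phi(\cdot+\gamma(t))\|_M+\|\nabla_{x,t}\gamma(t)\|_\infty\le CE_0,\qquad t\ge0 .
\end{equation}
Moreover, if $\|\hat\psi_0-\psi_0\|_M\le\eps_0$, then the solution $\hat\psi$ with data $\hat\psi_0$ is global, and
\begin{equation}\label{lyap}
\|\hat\psi(t)-\psi(t)\|_M\le C\|\hat\psi_0-\psi_0\|_M,\qquad t\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
Take $\theta(0)=x+P_\delta h_0$ and $v(0)=\psi_0-U[\theta(0)]$, so that $\|k(0)\|_\infty\lesssim E_0$. The function $\tilde h=(1-P_\delta)h_0$ is the convolution of $h_0'$ with an integrable kernel, so $\|\tilde h\|_M\lesssim E_0$. By analyticity of $\phi$, $\|\phi^{(n)}(\theta(0))\|_M\lesssim\|\phi^{(n)}\|_{C^2}\le C^{n+1}n!$. Summing the Taylor series in the algebra $M$ gives
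\[
\|\phi(\theta(0)+\tilde h)-\phi(\theta(0))\|_M\lesssim E_0 .
\]
Every phase satisfies $\|U[\theta]-\phi(\theta)\|_M\lesssim\|k\|_\infty$. Thus $\|v(0)\|_M\lesssim E_0$, and Proposition \ref{p:global} applies. With \eqref{theq} we obtain
\begin{equation}\label{Ekv}
E(t)\lesssim\|k(t)\|_\infty+\|v(t)\|_M\lesssim E_0 .
\end{equation}
For $\hat\psi_0$, use the same initial phase. Then \eqref{lyap} follows from \eqref{lip} and the bound $\|U[\theta]-U[\hat\theta]\|_M\lesssim\|\theta-\hat\theta\|_\infty$.
\end{proof}

To measure closeness to $\phi$ without reference to a phase, put $I_j=[2\pi(j-1),2\pi(j+1)]$ and
\[
\dist_r(\psi)=\sup_{j\in\Z}\ \min_{c\in\R}\|\psi-\phi(\cdot+c)\|_{C^r(I_j)} .
\]
Since $2\pi$ is the minimal period of $\phi$,
\begin{equation}\label{sep}
\|\phi(\cdot+c)-\phi\|_\infty\gtrsim\dist(c,2\pi\Z).
\end{equation}

\begin{theorem}[Decay]\label{t:decay}
In Theorem \ref{t:stab}, $\eps_0$ and $C$ may be chosen so that the following hold as well.

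{\rm(i)} If $h_0$ is bounded and $A=E_0+\|h_0\|_\infty$, then
\[
\|\gamma(t)\|_\infty\le CA,\qquad E(t)\le C(A+A^2)(1+t)^{-1/2}.
\]

{\rm(ii)} For general $h_0$, the following are equivalent:
\begin{itemize}
\item[(a)] $\sup_x|h_0(x+L)-h_0(x)|=o(L)$ as $L\to\infty$;
\item[(b)] $E(t)\to0$ as $t\to\infty$;
\item[(c)] $\dist_0(\psi(t))\to0$ as $t\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $h_0=h_1+h_2$ with $A_1:=\|h_1'\|_\infty\le E_0$ and $A:=E_0+\|h_2\|_\infty<\infty$. We claim that
\begin{equation}\label{gendecay}
E(t)\lesssim A_1+(A+A^2)(1+t)^{-1/2}.
\end{equation}
Let $(\hat\theta,\hat v)$ be the solution with data $(x+P_\delta h_1,0)$. By Proposition \ref{p:global}, $\|\hat k\|_\infty\lesssim A_1$ and $\|\theta-\hat\theta\|_\infty\lesssim A$ for all time.

Put $K(T)=\sup_{t\ge T}\|k(t)\|_\infty$, and let $T\ge1$ and $t_1\ge4T$. Split the integral in \eqref{err} at $T$ and $2T$. We see that $G=(k,0)$ satisfies \eqref{red}--\eqref{err} on $[2T,t_1]$, with initial time $2T$ and $b=C(K(T)^2+E_0e^{-\eta T})$. Hence Proposition \ref{p:max} applies on this interval with $\eps=K(T)+C_3E_0e^{-\eta T}$, provided $C_3$ is large and $\eps_0$ is small. At a time where $I$ is minimal, integration by parts and \eqref{minI} give
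\begin{align*}
\Big|\int\sigma k\Big|&\le\|\hat k\|_\infty+\|\theta-\hat\theta\|_\infty I^{1/2}
\le CA_1+CA\big(T^{-1/2}+\eps^{1/2}T^{-1/4}\big)\\
&\le CA_1+\eps/8+C(A+A^2)T^{-1/2}.
\end{align*}
As $x_0$ and $t_1$ are arbitrary, \eqref{rep} yields
\[
K(4T)\le\tfrac14K(T)+CA_1+C(A+A^2)T^{-1/2}.
\]
Since $\frac14<4^{-1/2}$ and $K(0)\lesssim A$, iteration gives $K(t)\lesssim A_1+(A+A^2)(1+t)^{-1/2}$. Now \eqref{gendecay} follows from \eqref{slave} and \eqref{Ekv}.

For (i), take $h_1=0$, so that $\hat\theta\equiv x$. For (a)$\Rightarrow$(b), take $h_1(x)=L^{-1}\int_0^Lh_0(x+y)\,dy$. Then $\|h_2\|_\infty\le LE_0$, and $A_1\to0$ as $L\to\infty$. The implication (b)$\Rightarrow$(c) is immediate.

For (c)$\Rightarrow$(a), fix $t$ and let $c_j$ be minimizers in the definition of $\dist_0(\psi(t))$. By \eqref{main} and \eqref{sep}, we may take $c_j=\gamma(2\pi j,t)+O(E_0)$. Then $|c_{j+1}-c_j|<\pi$. As $I_j\cap I_{j+1}$ is a full period, \eqref{sep} gives $|c_{j+1}-c_j|\lesssim\dist_0(\psi(t))$. Since $\gamma(t)-h_0$ is bounded,
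\[
\limsup_{L\to\infty}\ L^{-1}\sup_x|h_0(x+L)-h_0(x)|\lesssim\dist_0(\psi(t)).
\]
Now let $t\to\infty$.
\end{proof}

For the data of \cite{Z}, $A$ is controlled by the $L^1\cap H^3$ norms used there. Part (i) thus recovers the $L^\infty$ stability bounds of \cite{Z}, in forward-modulated form.

\subsection{Asymptotic behavior}
In this subsection only, we assume as in \cite[\S6.1]{Z} that $\omega\equiv0$. As noted above, this holds whenever $\phi$ is even. Let $h$ solve
\begin{equation}\label{heq}
h_t=d(1+h_x)h_{xx},\qquad h(0)=h_0,
\end{equation}
so that $1+h_x$ solves \eqref{whitham}. By the maximum principle and interior estimates for uniformly parabolic equations \cite{LSU}, $h$ is global, with $\|h_x\|_\infty\le E_0$ and $\|h_{xx}\|_\infty\lesssim E_0t^{-1/2}$.

\begin{theorem}[Asymptotic behavior]\label{t:asym}
Suppose that $\omega\equiv0$, and let $0<\nu<\frac12$. If $E_0$ in Theorem \ref{t:stab} is small enough, depending on $\nu$, then for all $t\ge0$
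\begin{align}
\big\|\psi(t)-\Phi\big(\cdot+\gamma(t),1+\gamma_x(t)\big)\big\|_M+\|\gamma_{xx}(t)\|_\infty&\lesssim E_0(1+t)^{-1/2},\label{as1}\\
\|\gamma_x(t)-h_x(t)\|_\infty&\lesssim E_0(1+t)^{-1/2+\nu},\label{as2}\\
\|\gamma(t)-h(t)\|_\infty&\lesssim E_0(1+t)^{\nu}.\label{as3}
\end{align}
If $h_0$ is bounded, the right side of \eqref{as1} may be replaced by $(A+A^2)(1+t)^{-1}$, where $A=E_0+\|h_0\|_\infty$.
\end{theorem}

The rate corresponding to the last assertion in \cite{Z} is $(1+t)^{-3/4}\ln(2+t)$.

\begin{proof}
We know that $\|k(t)\|_\infty\lesssim B(1+t)^{-\vartheta}$ with $(B,\vartheta)=(E_0,0)$. If $h_0$ is bounded, this also holds with $(B,\vartheta)=(A+A^2,\frac12)$. Let $r=1-2\nu$, and let $[\,\cdot\,]_r$ be the H\"older seminorm. By Bernstein's inequality and interpolation,
\begin{equation}\label{interp}
\|k_x\|_\infty^2\lesssim[k]_r\|k_x\|_\infty\lesssim\|k\|_\infty[k_x]_r\lesssim E_0[k_x]_r .
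\end{equation}
Write \eqref{theq} as $\gamma_t=m(1,D)\gamma+\cG$, where
\[
\cG=P_{4\delta}\Big((d(\kappa)-d(1))k_x+\big(\lambda_3(\kappa,D)-\lambda_3(1,D)\big)k_{xx}\Big)+R .
\]
By \eqref{interp}, $[\cG]_r\lesssim E_0[k_x]_r+\|v\|_M$. Put $W=\sup_{t\le T}(1+t)^{1-\nu+\vartheta}[k_x(t)]_r$. From \eqref{slave} and \eqref{interp},
\begin{equation}\label{Gv}
[\cG(t)]_r+\|v(t)\|_M\lesssim E_0(1+W)(1+t)^{\nu-1-\vartheta},\qquad t\le T .
\end{equation}

Since $\omega'=0$, the function $-m(1,\xi)/\xi^2$ is smooth, equals $1$ for large $|\xi|$, and has real part bounded below by a positive constant. By scaling, $e^{tm(1,D)}$ therefore has $L^\infty$ operator norm $O(e^{-c4^jt})$ on the homogeneous Littlewood-Paley block $\Delta_j$, $j\in\Z$. Also, $[k_x]_r$ is comparable to $\sup_j2^{j(2+r)}\|\Delta_j\gamma\|_\infty$. Duhamel's formula from time $t/2$ thus gives, for $t\ge1$,
\[
[k_x(t)]_r\lesssim t^{\nu-1}\|k(t/2)\|_\infty+\sup_{[t/2,t]}[\cG]_r .
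\]
For $t\le1$ we have $[k_x]_r\lesssim E_0\le B$. Hence $W\lesssim B+E_0W$, and so $W\lesssim B$ uniformly in $T$. Interpolation now gives $\|k_x\|_\infty\lesssim B(1+t)^{-1/2-\vartheta}$. Since $\psi-\Phi(\theta,\kappa)=q_2(\theta,\kappa,D)k_x+v$, this and \eqref{Gv} prove \eqref{as1} and its improvement for bounded $h_0$.

Next, write $\gamma_t=d(\kappa)\gamma_{xx}+\cR$, where
\[
\cR=(P_{4\delta}-1)\big((d(\kappa)-1)k_x\big)+P_{4\delta}\lambda_3(\kappa,D)k_{xx}+R .
\]
As $\|k_{xx}\|_\infty\lesssim[k_x]_r$, we have
\[
\|\cR\|_\infty\lesssim\|k_{xx}\|_\infty+\|k_x\|_\infty^2+\|v\|_M\lesssim E_0(1+t)^{\nu-1}.
\]
The difference $u=\gamma-h$ satisfies
\[
u_t=(\bar d\,u_x)_x+\cR,\qquad\bar d=\int_0^1d(1+h_x+su_x)\,ds,\qquad|\bar d_x|\lesssim t^{-1/2}.
\]
The maximum principle gives \eqref{as3}. For $t\ge1$, the interior gradient estimate on parabolic cylinders of radius $\sqrt t/2$ gives
\[
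\|u_x(t)\|_\infty\lesssim\sup_{[t/2,t]}\big(t^{-1/2}\|u\|_\infty+t^{1/2}\|\cR\|_\infty\big),
\]
which is \eqref{as2}. For $t\le1$, \eqref{as2} follows from \eqref{main}.
\end{proof}

\subsection{The regularity threshold}
We can now answer the question of the introduction. The counterexample uses the focusing data familiar from dispersive blow-up \cite{BPSS,A2}.

\begin{theorem}[Sharp regularity]\label{t:sharp}
Let $\phi$ satisfy (D1)--(D3).

{\rm(i)} Let $r>1$. If $\dist_r(\psi_0)$ is small enough, then the solution of \eqref{lle} is global and $\sup_t\dist_0(\psi(t))\lesssim\dist_r(\psi_0)$. If $\|\psi_0-\phi\|_{C^r}$ is small enough, then $\sup_t\|\psi(t)-\phi\|_\infty\lesssim\|\psi_0-\phi\|_{C^r}$.

{\rm(ii)} Both statements fail for $r=1$. There are $u_0\in C_c^\infty(\R)$ with arbitrarily small $C^1$ norm for which the solution with data $\phi+u_0$ exists on $[0,1]$ and $|\psi(0,1)|$ is arbitrarily large.
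\end{theorem}

\begin{proof}
(i) Let $c_j$ be minimizers in the definition of $\dist_r(\psi_0)$. By \eqref{sep}, after adding multiples of $2\pi$ we have $|c_{j+1}-c_j|\lesssim\dist_r(\psi_0)$. Set $h_0(x)=\sum_jc_j\,\rho(\frac x{2\pi}-j)$. Then $h_0'$ and $\psi_0-\phi(\cdot+h_0)$ are $O(\dist_r(\psi_0))$ in $C^r$, hence in $M$, and \eqref{main} gives the first claim. The second is \eqref{lyap} for the steady solution $\phi$.

(ii) For small $\eps$ and large $n$, take
\[
u_0(x)=\eps\,\chi(x/n)\,\la x\ra^{-1}e^{ix^2/(4\beta)} .
\]
Then $\|u_0\|_{C^1}+\|u_0\|_{L^2}\lesssim\eps$ uniformly in $n$. The kernel of $e^{\cA_\infty}$ is a constant multiple of $e^{-i(x-y)^2/(4\beta)}$, so
\begin{equation}\label{focus}
|(e^{\cA_\infty}u_0)(0)|\gtrsim\eps\log n .
\end{equation}

Use the notation of Section \ref{s:high} with $\theta=x$ and $L=1$. The perturbation $u=\psi-\phi$ solves $u_t=(\cA_\infty+V)u+\cN_0$, where $|\cN_0|\lesssim|u|^2+|u|^3$. The standard contraction argument with the Strichartz norm $L^\infty_tL^2_x\cap L^4_tL^\infty_x$ gives a solution on $[0,1]$ of size $O(\eps)$ in that norm. By Gronwall's inequality it remains in $H^1\subset M$. By H\"older's inequality, $\cN_0$ is $O(\eps^2)$ in $L^1_tL^2_x\cap L^4_tL^1_x$.

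As in \eqref{nf}, $\tilde u=(1+Z)u$ solves
\[
\tilde u_t=\cA_\infty\tilde u+\big(V-[\cA_\infty,Z]+ZV\big)u+Z\cN_0+\cN_0 .
\]
By \eqref{comm} with $k=0$, the operator in parentheses maps $L^2$ to $H^1$, and so does $Z$. The first two forcing terms therefore contribute $O(\eps)$ to $\tilde u(1)$ in $H^1$. By the dispersive estimate, the last contributes at most
\[
C\int_0^1(1-t)^{-1/2}\|\cN_0(t)\|_{L^1}\,dt\lesssim\eps^2
\]
in $L^\infty$. Since $Zu_0$ and $Zu(1)$ are also $O(\eps)$ in $H^1$, we get $\|u(1)-e^{\cA_\infty}u_0\|_\infty\lesssim\eps$ uniformly in $n$. The claim follows from \eqref{focus} on letting $n\to\infty$.
\end{proof}

\end{document}
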